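\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\hY}{\widehat Y}
\newcommand{\Dil}{\mathsf{Dil}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Variance-feedback noise with nonlinear attraction]{Variance-Feedback Noise with Nonlinear Attraction: A Lyapunov Functional and the Off-Critical Phase Diagram}
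\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the variance-feedback diffusions of Hambly and Nguyen for every nonlinear attraction $K(z)=|z|^pz$, $p>0$, and every noise exponent $q\ne(p+2)/4$. The main tool is a new Lyapunov functional: a function of the variance minus the maximal covariance with one fixed law. It decreases for an arbitrary feedback law, and it forces every mean-field solution to converge to an equilibrium, collapse, or spread to infinity. For $q<(p+2)/4$, every solution of positive variance converges exponentially to one equilibrium, and chaos propagates uniformly in time. For $q>(p+2)/4$, there is an open basin of consensus at the exact order $t^{-2/p}$, an open basin of finite-time explosion with a universal rate and Gaussian profile, and a separatrix on which solutions converge to the equilibrium. On these three sets the explosion probability of the $N$-particle system tends to $0$, $1$ and $1/2$, respectively. At the equilibrium the transition has a Gaussian window of width $N^{-1/2}$.
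\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $B^0,\dots,B^N$ be independent Brownian motions in $\R^n$, and let $\rho\in[0,1)$. Hambly and Nguyen \cite{HN} introduced the system
\begin{equation}\label{eq:particle}
 \dd X^i_t=\frac1N\sum_{j=1}^NK(X^j_t-X^i_t)\,\dd t
 +\psi(S^N_t)\bigl(\rho\,\dd B^0_t+\sqrt{1-\rho^2}\,\dd B^i_t\bigr),\qquad 1\le i\le N,
\end{equation}
where $S^N_t$ is the empirical variance, $K(z)=|z|^pz$ and $\psi(s)=\kappa s^q$. Attraction pulls the cloud together, while a wider cloud generates more noise. Their aim is to classify the outcome for all $(p,q)$: consensus ($S_t^N\to0$), equilibrium, or explosion.

For $p=0$ the variance solves a closed equation, and \cite{HN} gives a full answer. For $p>0$ it identifies the critical exponent $q=(p+2)/4$ and classifies the finite system on that line. In the two open regions on either side, it obtains bounds but no classification. Below the line, the mean-field variance is bounded but was not known to converge. Above it, no mean-field solution was known to explode, and the lower bound on the explosion probability of \eqref{eq:particle} tends to zero as $N\to\infty$. The obstacle is that the dissipation depends on the whole shape of the cloud and has no $N$-independent upper bound in terms of the variance. This paper treats both regions, for all $p>0$ and in every dimension.

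\subsection{The centered model, main results and approach}

Throughout, $p>0$ and $h:=p+2$. The common noise only translates the cloud, and the centered mean-field limit is \cite[Theorem 4.1]{HN}
\begin{equation}\label{eq:MV}
 \dd Y_t=-K*\nu_t(Y_t)\,\dd t+\sqrt2\,\ell(r_t)^{h/2}\,\dd B_t,\qquad
 \nu_t=\Law(Y_t),\quad r_t^2=s_t=\E|Y_t|^2,
\end{equation}
where
\[
 \ell(r):=\Bigl(\tfrac12(1-\rho^2)\psi(r^2)^2\Bigr)^{1/h}.
\]
For $\ell\equiv1$ this is the granular media equation. Let $\pi$ be its centered stationary law and $R^2$ the variance of $\pi$. Let $H$ be a primitive of $r/\ell(r)$. For a centered law $\nu$ of variance $r^2$, define
\begin{equation}\label{eq:L}
 \cL(\nu):=H(r)-\max\bigl\{\E[Y\cdot Z]:\ Y\sim\nu,\ Z\sim\pi\bigr\}.
\end{equation}

The first result, Theorem~\ref{thm:general}, is that $\cL$ decreases along \eqref{eq:MV} for \emph{every} locally Lipschitz positive feedback $\psi$, and that $r_t$ always has a limit in $[0,\infty]$. If the limit is finite and positive, $\nu_t$ converges to a dilate of $\pi$. Thus variance feedback cannot sustain oscillations, however strong or non-monotone it is. The proof couples $Y$ to a stationary granular process run at the speed $\ell(r_t)^p$. At that speed the uncontrolled dissipation cancels, and what remains has a sign because $K$ is monotone.

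For $\psi(s)=\kappa s^q$ with $q\ne h/4$, there is exactly one equilibrium of positive variance. It is the dilate $\pi_\star$ of $\pi$ with variance
\begin{equation}\label{eq:sstar}
 s_\star=r_\star^2=\Bigl(\frac{cR^h}{2n}\Bigr)^{1/(h/2-2q)},\qquad c:=n\kappa^2(1-\rho^2).
\end{equation}
Theorems~\ref{thm:sub} and~\ref{thm:super} give the mean-field phase diagram. Theorems~\ref{thm:poc} and~\ref{thm:prob} show that it governs the particle system over the whole time axis, for i.i.d.\ initial data with all moments finite. Table~\ref{tab} summarizes them.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{@{}p{.25\textwidth}p{.40\textwidth}p{.28\textwidth}@{}}
\toprule
Regime & Mean field & $N\to\infty$\\
\midrule
$0\le q<h/4$ & $\nu_t\to\pi_\star$ exponentially & Chaos uniformly in time\\[1mm]
$q>h/4$, open basin $\cX_-$ & $t^{2/p}s_t$ has a finite positive limit & $\P(\text{explosion})\to0$\\[1mm]
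$q>h/4$, separatrix $\cX_\star$ & $\nu_t\to\pi_\star$ exponentially & $\P(\text{explosion})\to1/2$\\[1mm]
$q>h/4$, open basin $\cX_+$ & $s_t\sim(c(2q-1)(t_*-t))^{-1/(2q-1)}$, with Gaussian profile & $\P(\text{explosion})\to1$\\
\bottomrule
\end{tabular}
\caption{Phase diagram for $p>0$ and positive initial variance. The sets $\cX_-,\cX_\star,\cX_+$ partition the initial laws.}\label{tab}
\end{table}

The separatrix is the delicate case, since the outcome is decided by fluctuations of size $N^{-1/2}$ that grow for a time of order $\log N$. A two-trajectory form of \eqref{eq:L} behaves like an indefinite quadratic form. We show that the fluctuations enter its negative cone in a bounded time and stay there. The sign of one Gaussian variable then selects consensus or explosion.

\subsection{Literature overview}

The closest work is \cite{HN}. Its Section 7 obtains, for $p=0$ and by explicit one-dimensional formulas, the mean-field trichotomy, the limiting explosion probabilities and the Gaussian window that we prove here for $p>0$. We use its well-posedness theory and moment inequalities, and Lemma~\ref{lem:sep} is a quantitative form of its Lemma 4.10.

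At constant temperature, convergence to equilibrium for granular media was proved in \cite{BCCP,CMV,CGM,BGG}. Lemma~\ref{lem:G} is in the spirit of \cite{CMV,BGG}, where degenerate convexity is repaired by averaging. For constant $\ell$, the decrease of $\cL$ is the usual Wasserstein contraction towards equilibrium \cite{AGS}. Heat baths whose strength depends on the second moment were studied for inelastic Maxwell molecules in \cite{CIS,BCT}. There, as for $p=0$, the second moment solves a closed equation.

General ergodicity theorems for McKean--Vlasov equations, such as \cite{Wang,HWX}, assume that the dependence on the law is dominated by dissipation or satisfies a smallness condition. The blow-up theory of \cite{HLS} assumes closed two-sided inequalities for a moment. Confinement of particle systems near linearly stable equilibria is studied in \cite{CC}. Our results need neither smallness nor closure, and they cover an unstable equilibrium. The likelihood-ratio method in Lemma~\ref{lem:clt} is due to Sznitman \cite{Sz} and Shiga and Tanaka \cite{ST}. The selection of an exit by a Gaussian sign is classical near finite-dimensional saddles \cite{Kifer,Bakhtin}.

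\subsection{Outline}
Section~\ref{sec:L} treats arbitrary feedback, and Section~\ref{sec:mf} derives the mean-field phase diagram. Section~\ref{sec:N} collects finite-particle estimates. Sections~\ref{sec:poc} and~\ref{sec:prob} prove the subcritical and supercritical large-population theorems.

\section{A Lyapunov functional for arbitrary feedback}\label{sec:L}

In this section $\psi$ is continuous on $[0,\infty)$, and positive and locally Lipschitz on $(0,\infty)$. Let $\cX$ be the set of centered laws other than $\delta_0$ with finite $h$-th moment, equipped with the Wasserstein metric $\cW_2$. We write $\ell_t=\ell(r_t)$, $M_j=\E|Y|^j$, and $\Dil_a\nu$ for the image of $\nu$ under $x\mapsto ax$. Primes on random variables denote independent copies, and $D_p(Y):=\E|Y-Y'|^h$. Constants $C$ may change from line to line and never depend on $N$.

Besides the physical time $t$, we use the \emph{scale clock} $\tau$ and the \emph{noise clock} $u$, defined by $\dd\tau=\ell_t^p\,\dd t$ and $\dd u=\ell_t^h\,\dd t$. In each clock, \eqref{eq:MV} has drift $-\alpha\,K*\nu(Y)$ and noise $\sqrt2\,\gamma\,\dd B$, where
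\begin{equation}\label{eq:clocks}
 (\alpha,\gamma)=(1,\ell^{h/2})\ \text{ for }t,\qquad (\ell^{-p},\ell)\ \text{ for }\tau,\qquad(\ell^{-h},1)\ \text{ for }u.
\end{equation}

We take the following facts from \cite[Proposition 4.3 and Lemmas 4.9, 4.11]{HN}. Their proofs apply whenever the amplitude is a locally Lipschitz function of $r$. Each $\nu_0\in\cX$ gives a unique solution on a maximal interval $[0,t_*)$ on which $0<r_t<\infty$. It continues as long as $r_t$ stays in a compact subset of $(0,\infty)$. Finite moments remain locally bounded, all moments are finite at positive times, and in each clock
\begin{equation}\label{eq:moments}
 \dot s=2n\gamma^2-\alpha D_p(Y),\qquad
 \dot M_j\le-C_j^{-1}\alpha M_j^{1+p/j}+C_j\gamma^2M_j^{1-2/j}\quad(j\ge2).
\end{equation}
The flow is $\cW_2$-continuous in $\nu_0$ on compact subintervals of $[0,t_*)$. Indeed, since $K$ is monotone, two synchronously coupled solutions satisfy
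\[
 \tfrac{\dd}{\dd t}\E|Y-\widetilde Y|^2\le2n(\ell^{h/2}-\tilde\ell^{h/2})^2\le C\,\E|Y-\widetilde Y|^2.
\]

For $\ell\equiv1$ there is a unique centered stationary law $\pi$, and its density is proportional to $\exp(-h^{-1}\int|x-y|^h\pi(\dd y))$ \cite{CMV,CGM}. It has all moments, and $D_p(Z)=2n$ for $Z\sim\pi$ by \eqref{eq:moments}. Write the maximum in \eqref{eq:L} as $Rr\cor(\nu)$, and set $U(r):=H(r)-Rr$. Then
\[
 \cL(\nu)=U(r)+Rr\bigl(1-\cor(\nu)\bigr),\qquad U'(r)=\frac r{\ell(r)}-R .
\]
On $\cX$ we have $0<\cor\le1$. To see positivity, note that if the independent coupling were optimal, Brenier's theorem would make $Y$ a function of $Z$, hence constant.

For $X,Z\in L^h$, put $F(X):=K*\Law(X)(X)$ and
\[
 G(X,Z):=\E\bigl[(F(X)-F(Z))\cdot(X-Z)\bigr].
\]
Since $K$ is odd, $\E[F(X)\cdot X]=D_p(X)/2$.

\begin{lemma}\label{lem:G}
Let $V=X-Z-\E[X-Z]$ and $G=G(X,Z)$. With $C=C(p)$,
\[
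 \E|V|^h\le CG,\qquad |D_p(X)-D_p(Z)|\le C\Bigl(G+\sqrt{G\,D_p(Z)}\Bigr).
\]
If $\P(|Z-Z'|\le2\delta)\le1/16$, then also $\E|V|^2\le C\delta^{-p}G$.
\end{lemma}

\begin{proof}
We have $(K(x)-K(z))\cdot(x-z)\ge\frac12(|x|^p+|z|^p)|x-z|^2$. Symmetrization therefore gives
\[
 CG\ge\E\bigl[w^p|V-V'|^2\bigr],\qquad w:=|X-X'|+|Z-Z'|\ge|V-V'|.
\]
The first bound follows by Jensen's inequality. The left side of the second is at most $h\,\E[w^{p+1}|V-V'|]\le C(G\,\E w^h)^{1/2}$, and $\E w^h\le C(G+D_p(Z))$.

Under the last hypothesis, each ball of radius $\delta$ has probability at most $1/4$ for $Z$. Given $(Z,Z')$, a third copy $Z''$ is thus farther than $\delta$ from both with probability at least $1/2$. Using $|V-V'|^2\le2|V-V''|^2+2|V'-V''|^2$ on that event,
\[
 \E|V|^2=\tfrac12\E|V-V'|^2\le4\,\E\bigl[|V-V''|^2;\,|Z-Z''|>\delta\bigr]\le C\delta^{-p}G.\qedhere
\]
\end{proof}

The following identity drives the whole paper.

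\begin{proposition}\label{prop:identity}
Let $Y$ solve \eqref{eq:MV}. Couple $Z_0\sim\pi$ with $Y_0$ in any way, independently of $B$, and let
\[
 \dd Z_t=-\ell_t^p\,K*\pi(Z_t)\,\dd t+\sqrt2\,\ell_t^{p/2}\,\dd B_t.
\]
Put $\eta_t=Y_t/\ell_t$, $G_t=G(\eta_t,Z_t)$ and $\Lambda_t=H(r_t)-\E[Y_t\cdot Z_t]$. Then $\Lambda_t\ge\cL(\nu_t)\ge U(r_t)$ and
\begin{gather}
 \dot\Lambda=-\ell^{p+1}G,\label{eq:id}\\
 \E|\eta-Z|^2=U'(r)^2+2\,\frac{\Lambda-U(r)}\ell,\qquad
 \E|\eta-Z|^2+\E|\eta-Z|^h\le CG,\label{eq:coerc}\\
 |r\dot r|\le C\ell^h\bigl(\sqrt G+G\bigr),\label{eq:rdot}
\end{gather}
where $C=C(n,p)$.
\end{proposition}

\begin{proof}
The process $Z$ is a deterministic time change of a stationary process, so $Z_t\sim\pi$. By homogeneity, $K*\nu_t(Y_t)=\ell_t^{p+1}F(\eta_t)$. The variance identity and It\^o's product rule give
\begin{align*}
 \tfrac{\dd}{\dd t}H(r)&=\ell^{p+1}\bigl(n-\E[F(\eta)\cdot\eta]\bigr),\\
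 \tfrac{\dd}{\dd t}\E[Y\cdot Z]&=\ell^{p+1}\bigl(2n-\E[F(\eta)\cdot Z]-\E[F(Z)\cdot\eta]\bigr).
\end{align*}
Subtract, and use $n=\E[F(Z)\cdot Z]$, to get \eqref{eq:id}. The equality in \eqref{eq:coerc} comes from expanding the square. The inequalities follow from Lemma~\ref{lem:G}, because $\pi$ has a bounded density and $2r\dot r=\ell^h(D_p(Z)-D_p(\eta))$.
\end{proof}

Collapse requires an infinite amount of accumulated contraction.

\begin{lemma}\label{lem:sep}
For each $\nu_0\in\cX$ there is $C$ such that $r_t\ge C^{-1}\exp\bigl(-C\int_0^tM_p(v)\,\dd v\bigr)$ for $t<t_*$.
\end{lemma}

\begin{proof}
Let $Y,Y^\dagger$ solve \eqref{eq:MV} with the same Brownian motion and independent initial values. Their difference is absolutely continuous, and $|D(K*\nu_t)(x)|\le C(|x|^p+M_p)$. Hence
\[
 |Y_t-Y_t^\dagger|\ge|Y_0-Y^\dagger_0|\,e^{-CI_t},\qquad I_t:=\int_0^t\bigl(|Y_v|^p+|Y_v^\dagger|^p+M_p(v)\bigr)\dd v.
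\]
Choose $\e>0$ with $\P(|Y_0-Y_0^\dagger|\ge\e)\ge2\e$. By Markov's inequality, $I_t\le3\e^{-1}\int_0^tM_p$ outside an event of probability $\e$. So $4s_t\ge\E|Y_t-Y_t^\dagger|^2\ge\e^3\exp(-C\int_0^tM_p)$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\psi$ be as above and $\nu_0\in\cX$. For $0\le t'\le t<t_*$,
\begin{equation}\label{eq:decay}
 \cL(\nu_t)+\frac1{C(n,p)}\int_{t'}^t\ell_v^{p+1}\,\cW_2^2(\Dil_{1/\ell_v}\nu_v,\pi)\,\dd v\le\cL(\nu_{t'}).
\end{equation}
The equilibria in $\cX$ are exactly the laws $\Dil_{\ell(r)}\pi$ with $U'(r)=0$. Exactly one of the following occurs:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $t_*=\infty$ and $s_t\to0$;
\item $t_*=\infty$ and $\nu_t$ converges in $\cW_2$ to an equilibrium in $\cX$;
\item $s_t\to\infty$ as $t\uparrow t_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start the coupling of Proposition~\ref{prop:identity} optimally at time $t'$. Then \eqref{eq:id} and \eqref{eq:coerc} give \eqref{eq:decay}. It follows that every equilibrium has the stated form, and these laws are stationary by scaling.

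Now fix one coupling, and let $\Lambda_\infty$ be the limit of $\Lambda_t$ as $t\uparrow t_*$. Suppose that $r_t$ has no limit. Then it crosses some interval $J=[r_1,r_2]\subset(0,\infty)$ infinitely often. Each level in $J$ is visited at arbitrarily late times and $\Lambda\ge U(r)$, so $\Lambda_\infty\ge\max_JU$. Also $\Lambda_t>\Lambda_\infty$ for all $t$, since otherwise $G$ and $\dot r$ would vanish from some time on. While $r_t\in J$, \eqref{eq:coerc} gives $CG\ge\Lambda-U(r)\ge\Lambda-\Lambda_\infty$. Therefore, at such times,
\[
 |\dot r|\le C\bigl(\sqrt G+G\bigr)\le C\Bigl(\frac G{\sqrt{\Lambda-\Lambda_\infty}}+G\Bigr)
 \le-C\frac{\dd}{\dd t}\Bigl(\sqrt{\Lambda-\Lambda_\infty}+\Lambda\Bigr).
\]
The right side is integrable, which allows only finitely many crossings. Hence $r_t\to r_\infty\in[0,\infty]$.

If $r_\infty=0$, then $\ell_t$ is bounded, so $M_h$ is bounded on bounded time intervals. Lemma~\ref{lem:sep} then forces $t_*=\infty$. If $0<r_\infty<\infty$, then $t_*=\infty$ and $\int^\infty G\,\dd t<\infty$. By \eqref{eq:coerc}, $\E|\eta-Z|^2$ has a limit and is integrable, so the limit is zero. Thus $U'(r_\infty)=0$, $\Lambda_\infty=U(r_\infty)$, and $\nu_t\to\Dil_{\ell(r_\infty)}\pi$.
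\end{proof}

\section{The mean-field phase diagram}\label{sec:mf}

From now on $\psi(s)=\kappa s^q$ with $\kappa>0$, $q\ge0$, and
\[
 k:=4q/h\ne1.
\]
Then $2n\ell(r)^h=cr^{4q}$. With $r_\star$ from \eqref{eq:sstar},
\[
 \ell(r)=\frac{r_\star}R\Bigl(\frac r{r_\star}\Bigr)^k,\qquad U'(r)=R\Bigl[\Bigl(\frac r{r_\star}\Bigr)^{1-k}-1\Bigr].
\]
The only critical point of $U$ is $r_\star$, and it is nondegenerate. It is the global minimum if $k<1$ and the global maximum if $k>1$. Put $\pi_\star=\Dil_{r_\star/R}\pi$.

\begin{theorem}\label{thm:sub}
Let $0\le q<h/4$. There is $\lambda>0$, depending only on the parameters, such that every solution with $\nu_0\in\cX$ is global and satisfies $\cW_2(\nu_t,\pi_\star)\le C(\nu_0)e^{-\lambda t}$.
\end{theorem}

\begin{proof}
Normalize $H(0)=0$. Since $U(r_t)\le\Lambda_0$ and $U(\infty)=\infty$, alternative (iii) of Theorem~\ref{thm:general} is impossible.

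Suppose that $r_t\to0$. Then $\Lambda_t\to0$. For large $t$ we have $|U'(r_t)|\ge R/2$, so $G\ge C^{-1}$ by \eqref{eq:coerc}. Thus $\Lambda$ decreases strictly and $0<\Lambda\le Cr$, whence $\ell\ge C^{-1}\Lambda^k$. By \eqref{eq:coerc} again, $\E|\eta|^p\le C(1+G)\le CG$. Therefore
\[
 M_p=\ell^p\,\E|\eta|^p\le C\ell^pG=-C\dot\Lambda/\ell\le-C\dot\Lambda\,\Lambda^{-k}.
\]
This is integrable because $k<1$, contradicting Lemma~\ref{lem:sep}. Hence $\nu_t\to\pi_\star$.

Near $r_\star$ we have $|U(r)-U(r_\star)|\le CU'(r)^2$. So for large $t$, \eqref{eq:coerc} gives
\[
 0\le\Lambda-U(r_\star)\le CG\le-C\dot\Lambda,
\]
with constants depending only on the parameters. Thus $\Lambda_t-U(r_\star)$ and $\int_t^\infty G$ are $O(e^{-2\lambda t})$. Apply \eqref{eq:rdot} and the Cauchy--Schwarz inequality on unit time intervals to get $|r_t-r_\star|=O(e^{-\lambda t})$. The equality in \eqref{eq:coerc} now gives $\E|\eta-Z|^2=O(e^{-2\lambda t})$, which proves the bound.
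\end{proof}

For $q>h/4$, let $\cX_-$, $\cX_\star$ and $\cX_+$ be the sets of $\nu_0\in\cX$ for which $s_t$ tends to $0$, $s_\star$ and $\infty$, respectively. By Theorem~\ref{thm:general} they partition $\cX$.

\begin{theorem}\label{thm:super}
Let $q>h/4$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{(Consensus.)} On $\cX_-$, the quantity $t^{2/p}s_t$ has a finite positive limit.
\item \textnormal{(Separatrix.)} On $\cX_\star$, the law $\nu_t$ converges to $\pi_\star$ exponentially in $\cW_2$.
\item \textnormal{(Explosion.)} On $\cX_+$, the lifetime $t_*$ is finite, and as $t\uparrow t_*$,
\[
 s_t\sim\bigl(c(2q-1)(t_*-t)\bigr)^{-1/(2q-1)},\qquad \Dil_{1/r_t}\nu_t\to\cN(0,n^{-1}\mathrm{Id})\ \text{ in }\cW_2.
\]
\item \textnormal{(Basins.)} The sets $\cX_\pm$ are open. Let $\theta=r_0/r_\star\ne1$ and suppose that
\begin{equation}\label{eq:criterion}
 1+\int_1^\theta v^{1-k}\,\dd v\le\theta\cor(\nu_0).
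\end{equation}
Then $\nu_0\in\cX_-$ if $\theta<1$, and $\nu_0\in\cX_+$ if $\theta>1$. For every $\nu\in\cX$, the set $\{a>0:\Dil_a\nu\in\cX_\star\}$ is nonempty and compact. Smaller dilates lie in $\cX_-$ and larger ones in $\cX_+$. For $\nu=\pi_\star$ the set is $\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last paragraph of the preceding proof applies unchanged and gives (ii).

\emph{Proof of} (i). By Jensen's inequality, $\dot s\le-(2s)^{h/2}+cs^{2q}$. Since $s_t\to0$ and $2q>h/2$, we get $s_t\le Ct^{-2/p}$. Hence $\ell_t^h\le Ct^{-4q/p}$, and comparison in \eqref{eq:moments} gives $M_j\le C_jt^{-j/p}$ for $t\ge1$.

Use the time $\log t$ and the variable $\widetilde Y=t^{1/p}Y_t$, with variance $\tilde s$. This process has bounded moments, drift $\widetilde Y/p-F(\widetilde Y)$, and temperature $\widetilde T=t^{h/p}\ell_t^h\le Ct^{-(4q-h)/p}$. The temperature is integrable in the new time. For $\mathcal E:=D_p(\widetilde Y)/(2h)-\tilde s/(2p)$, It\^o's formula gives
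\[
 \dot{\mathcal E}=-\E\bigl|\widetilde Y/p-F(\widetilde Y)\bigr|^2+O(\widetilde T),\qquad
 \dot{\tilde s}=-\tilde s-2h\mathcal E+O(\widetilde T).
\]
Since $\mathcal E$ is bounded, the first equation shows that it converges. The second then shows that $\tilde s$ converges. If the limit were zero, interpolation would give $tM_p(t)\to0$. Lemma~\ref{lem:sep} would then give $r_t\ge t^{-o(1)}$, contradicting $s_t\le Ct^{-2/p}$.

\emph{Proof of} (iii). Use the noise clock. Since $\dot s\le2n$, this clock runs for an infinite time, and \eqref{eq:moments} gives $M_h\le C(1+u)^{h/2}$. Let $\bar r_u=\max_{v\le u}r_v$. For large $u$ we have $|U'(r_u)|\ge R/2$, so $\dd\Lambda/\dd u=-G/\ell\le-C^{-1}\bar r_u^{-k}$. On the other hand, $\Lambda\ge U(r)\ge-C\bar r_u$. Integrating gives $\bar r_u^{k+1}\ge C^{-1}u$ for large $u$. So at arbitrarily late record times,
\begin{equation}\label{eq:barrier}
 s_u\ge C^{-1}u^{2/(k+1)}.
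\end{equation}
Whenever \eqref{eq:barrier} holds,
\[
 0\le2n-\dot s=\ell^{-h}D_p(Y)\le Cu^{h/2-hk/(k+1)}.
\]
The right side tends to zero because $k>1$, and so does the slope of the barrier in \eqref{eq:barrier}. Hence \eqref{eq:barrier} holds for all large $u$, and $\dot s\to2n$.

It follows that $\ell^h\asymp u^{2q}$, so $t_*=\int_0^\infty\ell^{-h}\dd u<\infty$. Moreover $\dd s/\dd t\sim2n\ell^h=cs^{2q}$, which integrates to the stated rate. Finally,
\[
 \E|Y_u-Y_0-\sqrt2B_u|\le C+C\int_1^uv^{(p+1)/2-2q}\,\dd v=o(\sqrt u).
\]
Thus $Y_u/r_u$ converges in law to $\cN(0,n^{-1}\mathrm{Id})$. The second moments agree, so the convergence holds in $\cW_2$.

\emph{Proof of} (iv). Condition \eqref{eq:criterion} says exactly that $\cL(\nu_0)\le U(r_\star)$. As $\nu_0$ is not an equilibrium, \eqref{eq:decay} gives $U(r_t)\le\cL(\nu_t)<U(r_\star)$ for $t>0$. Since $\cL(\nu_t)$ is nonincreasing, $r_t$ can neither reach $r_\star$ nor converge to it. This proves the criterion.

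Conversely, if $r_t\to0$, then $\limsup\cL(\nu_t)\le U(0+)<U(r_\star)$. If $r_t\to\infty$, then $\cor(\nu_t)$ has a positive limit by (iii) and $H(r)=o(r)$, so $\cL(\nu_t)\to-\infty$. Thus $\cX_\pm$ consists of the laws whose trajectory enters the open set $\{\cL<U(r_\star),\ \pm(r-r_\star)>0\}$. Hence it is open.

The correlation is invariant under dilation and is positive. So \eqref{eq:criterion} holds for all small and all large $\theta$, and for every $\theta$ when $\cor(\nu_0)=1$. The remaining claims follow from the connectedness of $(0,\infty)$.
\end{proof}

\begin{remark}
We do not prove that every ray of dilates meets $\cX_\star$ in a single point. On the critical line $k=1$, Theorem~\ref{thm:general} still applies, but we do not determine which alternative occurs.
\end{remark}

\section{Finite-particle estimates}\label{sec:N}

From now on, initial laws have finite moments of every order. For $y,z\in(\R^n)^N$, with means $\bar y,\bar z$, put
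\[
 \langle y,z\rangle=\frac1N\sum_i(y^i-\bar y)\cdot(z^i-\bar z),\qquad\|y\|^2=\langle y,y\rangle,\qquad
 F_N(y)^i=\frac1N\sum_jK(y^i-y^j).
\]
Lemma~\ref{lem:G}, applied with a uniformly random index, controls $G_N(y,z):=\langle F_N(y)-F_N(z),y-z\rangle$.

Up to a common translation, \eqref{eq:particle} becomes, in any of its own three clocks,
\begin{equation}\label{eq:Y}
 \dd Y=-\alpha(r)F_N(Y)\,\dd v+\sqrt2\,\gamma(r)\,\dd B,\qquad r=\|Y\|,\quad S^N=r^2,
\end{equation}
with $v\in\{t,\tau,u\}$ and $(\alpha,\gamma)$ as in \eqref{eq:clocks}. Let $\nu^N$ be the centered empirical measure and $M^N_j$ its moments. The calculation behind \eqref{eq:moments} gives the same inequality for $M_j^N$, up to a local martingale whose bracket grows at rate at most $C\gamma^2M^N_{2j-2}/N$.

We compare $Y$ with independent copies $\hY^i$ of a mean-field solution, run in the corresponding clock and driven by the same $B^i$. Their radius is $\hat r$ and their empirical measure is $\hat\nu^N$. We write $\ell=\ell(r)$ and $\hat\ell=\ell(\hat r)$. The symbol $\e_N$ denotes a nonnegative function of the copies, which may change from line to line, with $\E\e_N^2\le C/N$ uniformly over the times considered. By independence,
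\begin{equation}\label{eq:sampling}
 \bigl\|(K*\nu(\hY^i))_i-F_N(\hY)\bigr\|+\bigl|\|\hY\|-\hat r\bigr|\le\e_N,\qquad\|F_N(\hY)\|\le C+\e_N.
\end{equation}
To \emph{truncate} $\ell$ means to replace it by a smooth positive function that is constant near $0$ and $\infty$ and agrees with $\ell$ on a neighborhood of the range of $\hat r$.

\begin{lemma}\label{lem:finite}
Consider a time interval of length $\delta$ inside a fixed compact part of the mean-field lifetime, and truncate $\ell$. Let $V$ solve \eqref{eq:Y} with adapted coefficients $\tilde\alpha\ge0$ and $\tilde\gamma$ such that $|\tilde\alpha-\alpha(\|V\|)|+|\tilde\gamma-\gamma(\|V\|)|\le\vartheta\le1$. Then, with the subscript $0$ denoting the initial time of the interval,
\[
 \E\sup\|V-\hY\|^2\le C\bigl(\E\|V_0-\hY_0\|^2+N^{-1}+\delta\vartheta^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=\|V-\hY\|$. We have $|\tilde\alpha-\alpha(\hat r)|+|\tilde\gamma-\gamma(\hat r)|\le C\min\{1,\Delta+\e_N+\vartheta\}$. In It\^o's formula for $\Delta^2$, discard the term $-2\tilde\alpha G_N(V,\hY)\le0$. By \eqref{eq:sampling}, the remaining drift is at most $C(\Delta^2+\e_N^2+\vartheta^2)$. The bracket grows at rate at most $C\Delta^2(\Delta^2+\e_N^2+\vartheta^2)$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities finish the proof.
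\end{proof}

\begin{lemma}\label{lem:long}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each $m$, $\cW_m(\hat\nu^N,\nu)\to0$ in probability, uniformly on compact parts of the lifetime. If $\hat r$ stays in a compact subset of $(0,\infty)$ for all time, the convergence is uniform on $[0,N^A]$ for every $A$.
\item Suppose that the initial moments $M_j^N$ have bounded expectations, and that $\alpha^{-1},\gamma\le C$ before a stopping time $\sigma$. Then $\sup_{v\le\sigma\wedge\sqrt N}M_j^N(v)$ is tight for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All moments of $\nu$ are bounded by \eqref{eq:moments}, so the laws $\nu_v$ form a relatively compact family in $\cW_m$. It therefore suffices to test against finitely many functions $f$, each in $C_c^2$ or an even power of $|x|$. By It\^o's formula and the Marcinkiewicz--Zygmund and Burkholder--Davis--Gundy inequalities,
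\[
 \E\sup_{[v,v+1]}\Bigl|\int f\,\dd(\hat\nu^N-\nu)\Bigr|^{2j}\le C_jN^{-j}.
\]
Take $j>A$ and use a union bound.

(ii) Before $\sigma$ we have $\dd M_j^N\le(C-M_j^N)\,\dd v+\dd M$ for a local martingale $M$. Applied with exponent $2j-2$, this bounds $\E[M^N_{2j-2}(v);v<\sigma]$. Hence $\E\langle M\rangle_{\sigma\wedge\sqrt N}\le CN^{-1/2}$. Finally, $M_j^N\le\max\{M_j^N(0),C\}+2\sup|M|$.
\end{proof}

These lemmas show that $\nu^N\to\nu$ in $\cW_2$, in probability and locally uniformly in each clock, whenever the initial empirical measures converge. For deterministic initial data, first relabel the particles so that they match the copies optimally. In particular, the truncation is not reached on a compact time interval, with probability tending to one.

The particle form of Proposition~\ref{prop:identity} is as follows.

\begin{proposition}\label{prop:identityN}
Use the scale clock. Put $\eta=Y/\ell$, $Z=\hY/\hat\ell$, and
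\[
 e^i=K*\Law(Z^i)(Z^i)-F_N(Z)^i,\qquad A_N=n(1-N^{-1})-\langle F_N(Z)+e,Z\rangle .
\]
Then
\begin{align}
 \hat\ell\,\dd H(r)-\dd\langle Y,\hY\rangle&=-\ell\hat\ell\Bigl(G_N(\eta,Z)-\langle e,\eta-Z\rangle+A_N+\frac kN\Bigr)\dd\tau-\sqrt2\,\ell\,\langle\hY,\dd B\rangle,\label{eq:idN}\\
 \tfrac12\,\dd\|\hY\|^2&=\hat\ell^2A_N\,\dd\tau+\sqrt2\,\hat\ell\,\langle\hY,\dd B\rangle.\label{eq:hatN}
\end{align}
The same formulas hold if $\hY=Z$ consists of stationary granular copies and $\hat\ell\equiv1$.
\end{proposition}

\begin{proof}
In this clock,
\[
 \dd Y=\ell\bigl(-F_N(\eta)\,\dd\tau+\sqrt2\,\dd B\bigr),\qquad
 \dd\hY=\hat\ell\bigl(-(F_N(Z)+e)\,\dd\tau+\sqrt2\,\dd B\bigr).
\]
This gives \eqref{eq:hatN}. The function $S\mapsto H(\sqrt S)$ has derivatives $1/(2\ell)$ and $-k/(4S\ell)$, and the bracket of $S^N$ grows at rate $8\ell^2S^N/N$. With $n_N=n(1-N^{-1})$,
\begin{align*}
 \dd H(r)&=\ell\bigl(n_N-\langle F_N(\eta),\eta\rangle-k/N\bigr)\dd\tau+\sqrt2\,\langle Y,\dd B\rangle,\\
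 \dd\langle Y,\hY\rangle&=\ell\hat\ell\bigl(2n_N-\langle F_N(\eta),Z\rangle-\langle F_N(Z)+e,\eta\rangle\bigr)\dd\tau+\sqrt2\,\langle\ell\hY+\hat\ell Y,\dd B\rangle .
\end{align*}
Combining these gives \eqref{eq:idN}.
\end{proof}

\section{Subcritical noise: propagation of chaos uniformly in time}\label{sec:poc}

\begin{theorem}\label{thm:poc}
Let $0\le q<h/4$. Let the initial particles be i.i.d., with centered law $\nu_0\in\cX$ having all moments. Then, for every $\e>0$,
\[
 \lim_{N\to\infty}\ \sup_{t\ge0}\ \P\bigl(\cW_2(\nu^N_t,\nu_t)>\e\bigr)=0.
\]
In particular, the large-population and long-time limits commute, and both orders give $\pi_\star$.
\end{theorem}

\begin{proof}
\emph{Step 1: polynomial confinement.} By \cite[Proposition 2.2 and Lemma 2.3]{HN}, $S=S^N$ satisfies
\begin{equation}\label{eq:S}
 \dd S=(-\Theta_tS^{h/2}+c_NS^{2q})\,\dd t+a_NS^{q+1/2}\,\dd W,\qquad 2^{h/2}\le\Theta_t\le2^{h/2}N^{p/2},
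\end{equation}
where $c_N=c(1-N^{-1})$ and $a_N^2=4c/(nN)$. For constant $\Theta$, let $X^\Theta$ be the stationary solution of \eqref{eq:S}. Put $g=h/2-2q>0$ and $x_\Theta=(c/\Theta)^{1/g}$. Then $L=\log(X^\Theta/x_\Theta)$ solves
\[
 \dd L=(X^\Theta)^{2q-1}\bigl(c_N-\tfrac12a_N^2-ce^{gL}\bigr)\dd t+a_N(X^\Theta)^{q-1/2}\,\dd W.
\]
This is a time change of a one-dimensional diffusion in a convex well, at temperature $O(N^{-1})$. Its explicit stationary density does not depend on $\Theta$ and concentrates at zero. In the clock $\int(X^\Theta)^{2q-1}\dd t$, leaving $(-1,1)$ takes a time exponential in $N$, with probability tending to one.

Take $\Theta_+=2^{h/2}N^{p/2}$, and a fixed $\Theta_-\le2^{h/2}$ with $x_{\Theta_-}>s_0$. In both cases the rate of the clock is at most polynomial in $N$ while $|L|<1$. With probability tending to one, $X^{\Theta_+}\le S\le X^{\Theta_-}$ holds initially. It then holds forever, by the one-dimensional comparison theorem. By stationarity, there is $C_0$ such that, for every $A$,
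\begin{equation}\label{eq:confine}
 \inf_{t'\ge0}\P\bigl(N^{-C_0}\le S_t\le C_0\text{ for all }t\in[t',t'+N^A]\bigr)\to1 .
\end{equation}

\emph{Step 2: descent.} Fix $\e>0$ and a time $t'$. At time $t'$ draw an independent sample $Z\sim\pi^{\otimes N}$, labeled so as to match $Y_{t'}$ optimally. Run it as a stationary granular system in the scale clock of the particles. The labeling does not affect the law of its empirical measure process $\hat\nu^N$. Let $\sigma$ be the first time after $t'$ at which $S\notin[N^{-C_0},C_0]$ or $\cW_{2p+2}(\hat\nu^N,\pi)>\e'$, where $\e'$ is chosen below. By \eqref{eq:confine} and Lemma~\ref{lem:long}(i), $\P(\sigma\le t'+N^A)\to0$ uniformly in $t'$.

Put $\Lambda^N=H(r)-\langle Y,Z\rangle$ and $X=(\Lambda^N-U(r_\star)-\e)_+$. Recall that $\|\eta\|=R(r/r_\star)^{1-k}$. If $\|\eta-Z\|$ and $\e'$ are small, then $r$ is close to $r_\star$ and $X=0$. Hence, by Lemma~\ref{lem:G}, $G_N(\eta,Z)\ge C^{-1}\|\eta-Z\|^h$ is bounded below on $\{X>0\}$ before $\sigma$. Both $\|e\|$ and $|A_N|$ tend to zero as $\e'\to0$ and $N\to\infty$. So we can choose $\e'$ such that, in physical time and before $\sigma$, \eqref{eq:idN} gives
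\[
 \dd\Lambda^N\le-C^{-1}\ell^{p+1}\,\dd t+\dd M\ \text{ on }\{X>0\},\qquad\dd\langle M\rangle\le C\ell^{p+1}N^{-1}\,\dd t .
\]
Here we used $\ell\le C$. Before $\sigma$ we also have $X\le C$ and $\ell\ge N^{-C}$. For $j\ge3$, the drift of $X^j$ is therefore at most
\[
 j\ell^{p+1}X^{j-2}\bigl(-C^{-1}X+Cj/N\bigr)\le-N^{-C_1}X^j+C_jN^{1-j}
\]
for large $N$, with $C_1$ independent of $j$. Consequently
\begin{equation}\label{eq:descent}
 \E[X_t^j;\,t<\sigma]\le e^{-N^{-C_1}(t-t')}\,\E[X_{t'}^j;\,t'<\sigma]+C_jN^{C_1+1-j}.
\end{equation}

\emph{Step 3: conclusion.} Take $A=C_1+1$ and $j>\max\{A,3\}$. By Theorem~\ref{thm:sub}, fix $t_0$ with $\cL(\nu_{t_0})<U(r_\star)+\e/2$. For $t\ge t_0$, use \eqref{eq:descent} with $t'=\max\{t_0,t-N^A\}$. If $t'=t-N^A$, the exponential factor tends to zero. If $t'=t_0$, then $X_{t'}=0$ with probability tending to one, by the convergence on compact intervals and the optimal matching. Thus $X_t\to0$ in probability, uniformly in $t\ge t_0$.

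Before $\sigma$ we have $\cL(\nu_t^N)\le\Lambda^N_t+C\e'$. Moreover, $\cL(\nu)\to U(r_\star)$ forces $\nu\to\pi_\star$ in $\cW_2$. Since $\e$ and $\e'$ can be taken arbitrarily small, both $\nu^N_t$ and $\nu_t$ are uniformly close to $\pi_\star$ for $t\ge t_0$. The interval $[0,t_0]$ is covered by Section~\ref{sec:N}.
\end{proof}

\section{Supercritical noise: explosion probabilities}\label{sec:prob}

Let $T_N$ be the explosion time of \eqref{eq:particle}, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:prob}
Let $q>h/4$, and let the initial particles be i.i.d.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If their centered law $\nu_0\in\cX$ has all moments, then
\[
 \lim_{N\to\infty}\P(T_N<\infty)=
 \begin{cases}0,&\nu_0\in\cX_-,\\ 1/2,&\nu_0\in\cX_\star,\\ 1,&\nu_0\in\cX_+.\end{cases}
\]
\item There is $w=w(n,p,q)\in(0,\infty)$ such that, if their law is $\Dil_{\exp(\zeta/\sqrt N)}\pi_\star$ with $\zeta\in\R$, then $\P(T_N<\infty)\to\Phi(\zeta/w)$.
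\end{enumerate}
In both cases, the probability of neither explosion nor consensus tends to zero.
\end{theorem}

\subsection{The two open basins}

\begin{lemma}\label{lem:basins}
Consider deterministic initial configurations with $\nu_0^N\to\nu_0$ in $\cW_m$ for every $m$. If $\nu_0\in\cX_-$, the probability of consensus tends to one. If $\nu_0\in\cX_+$, the probability of explosion tends to one.
\end{lemma}

\begin{proof}
In the noise clock, with $D=2\langle F_N(Y),Y\rangle$,
\[
 \dd S=(2n_N-\ell^{-h}D)\,\dd u+\dd M,\qquad\dd\langle M\rangle=8N^{-1}S\,\dd u,\qquad(2S)^{h/2}\le D\le2^hM_h^N .
\]

Let $\nu_0\in\cX_-$. Choose $s_1$ so that $\ell^{-h}D\ge4n$ whenever $S\le s_1$. At some fixed $u_0$ we have $S<s_1/2$ with probability tending to one. Restart $M$ at $u_0$. By the exponential martingale inequality, $M-\frac{nN}{8s_1}\langle M\rangle<s_1/2$ at all times, outside an event of probability $e^{-nN/8}$. Then $S_u<s_1-n(u-u_0)$ until $S$ vanishes. So $S$ stays bounded and tends to zero, which is consensus in physical time.

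Let $\nu_0\in\cX_+$. Choose exponents with $h/2<\theta_1<2q\theta_2$ and $\theta_2<1$. By the moment inequality, $M_h^N$ is dominated by a nonnegative submartingale of mean at most $C(1+u)^{h/2}$. Doob's inequality on dyadic intervals shows that, outside an event of probability $C/L$,
\begin{equation}\label{eq:Mh}
 M^N_h(u)\le L(1+u)^{\theta_1}\quad\text{for all }u.
\end{equation}
Take $u_0$ so large that $\ell^{-h}D\le n/2$ whenever $u\ge u_0$, $S\ge u^{\theta_2}$ and \eqref{eq:Mh} holds at time $u$. The proof of Theorem~\ref{thm:super}(iii) gives $s_u\sim2nu$. So we may also assume that $S_{u_0}>nu_0$ with probability tending to one.

Until $f=u^{\theta_2}/S$ reaches $1$ or \eqref{eq:Mh} fails, the drift of $f$ is at most
\[
 f\Bigl(\frac{\theta_2}u-\frac nS\Bigr)\le u^{\theta_2-2}
\]
for large $N$. Thus the probability that $f$ reaches $1$ first is at most $Cu_0^{\theta_2-1}+o(1)$. On the remaining event, $S_u\ge u^{\theta_2}$ for all $u\ge u_0$. Then $T_N=\int_0^\infty\ell^{-h}\dd u<\infty$, because $2q\theta_2>1$. Let $u_0\to\infty$ and then $L\to\infty$.
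\end{proof}

\subsection{Fluctuations along the separatrix}

Now let $\nu_0\in\cX_\star$, and couple the particles with copies so that $Y_0=e^{\zeta/\sqrt N}\hY_0$. We take $\zeta=0$ unless $\nu_0=\pi_\star$. In the scale clock, put
\[
 \xi_\tau=\sqrt N(r_\tau-\hat r_\tau),\qquad
 \sigma=\inf\{\tau:|r_\tau-\hat r_\tau|\ge\delta_0\},\qquad\delta_0=\tfrac12\inf_\tau\hat r_\tau>0 .
\]
Truncate $\ell$ outside the compact range that $r$ can visit before $\sigma$. By Lemma~\ref{lem:finite}, $\sigma\to\infty$ in probability.

\begin{lemma}\label{lem:clt}
For each $\tau>0$ there are $m_\tau\in\R$ and $v_\tau\ge0$, independent of $\zeta$, such that $\xi_\tau$ converges in law to $\cN(\zeta m_\tau,v_\tau)$.
\end{lemma}

We use two standard results. First, let $\omega^i$ be i.i.d., and let $\mathsf F$ be a symmetric square-integrable kernel that is centered in each variable. Then $N^{-1}\sum_{i\ne j}\mathsf F(\omega^i,\omega^j)$ converges in law to $\sum_l\lambda_l(g_l^2-1)$. Here the $\lambda_l$ are the eigenvalues of $\mathsf F$ on centered functions, and the $g_l$ are independent standard normal variables. The convergence is joint with that of $N^{-1/2}\sum_i\phi(\omega^i)$ to $\sum_l\phi_lg_l$, for any centered $\phi\in L^2$ with coefficients $\phi_l$ in the eigenbasis \cite{DM}.

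Second, suppose that $P_N$ is contiguous to $\widehat P_N$, and that $(X_N,\dd P_N/\dd\widehat P_N)$ converges in law to $(X,L)$ under $\widehat P_N$. Then $\E L=1$, and under $P_N$ the variables $X_N$ converge to the law of $X$ weighted by $L$ \cite[Theorem 6.6]{vdV}.

\begin{proof}
The variable $\xi_\tau$ is a functional of the particle path. We may therefore compute its law in the noise clock, on an interval $[0,u_0]$ that extends beyond the mean-field time $u(\tau)$. Put $\beta(s)=\ell(\sqrt s)^{-h}$ and $b_u=K*\nu_u$. Let $P_N$ be the law of the particles and $\widehat P_N$ the law of $N$ independent copies, with coordinates $\omega^i$. For $\zeta=0$, Girsanov's theorem gives the likelihood ratio
\[
 \log L_N=\sum_i\int_0^{u_0}\! f^i\cdot\dd B^i-\frac12\sum_i\int_0^{u_0}\!|f^i|^2\,\dd u,\qquad
 \sqrt2f^i=\beta(s_u)b_u(\omega^i)-\beta(S^N_u)F_N(\omega)^i,
\]
where $B^i$ drives $\omega^i$ under $\widehat P_N$. For $\zeta\ne0$ there is an additional term from the initial law. Taylor expansion of the density of $\pi_\star$ shows that it equals $\zeta N^{-1/2}\sum_i\chi(\omega^i_0)-C\zeta^2+o_{\P}(1)$ for a centered $\chi\in L^2$. It is tight under both measures.

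\emph{Contiguity.} It suffices to show that $\sum_i\int|f^i|^2\dd u$ is tight under $P_N$, since $\log L_N$ is then tight. Realize $P_N$ by particles coupled to copies in the noise clock. For large $m$, since $|DK(z)|\le C|z|^p$,
\[
 |f^i|\le C(1+|Y^i|^m)\bigl(|r-\hat r|+\mathsf M^{1/2}\Delta+N^{-1/2}\Xi\bigr).
\]
Here $\Delta^2=N^{-1}\sum_j|Y^j-\hY^j|^2$, $\mathsf M=1+N^{-1}\sum_j(|Y^j|^{2p}+|\hY^j|^{2p})$, and
\[
 \Xi=\sup_x\frac{\sqrt N\,|K*(\hat\nu^N-\nu)(x)|}{1+|x|^m}.
\]
The means of $Y$ and $\hY$ are $O(N^{-1/2})$ in $L^2$. So Lemma~\ref{lem:finite} gives $\E[\Delta^2+|r-\hat r|^2]\le C/N$. Also $\E\Xi^2\le C$: apply Morrey's inequality on unit cubes, and the Marcinkiewicz--Zygmund inequality to $K*(\hat\nu^N-\nu)$ and its gradient. The empirical moments are tight uniformly in time, by Lemma~\ref{lem:long}. This proves contiguity.

\emph{The likelihood is asymptotically quadratic.} Under $\widehat P_N$, Taylor expansion of $\beta$ gives $f^i=N^{-1}\sum_j\varphi_u(\omega^i_u,\omega^j_u)+O_{L^2}(N^{-1})$, where
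\[
 \sqrt2\,\varphi_u(x,y)=\beta(s_u)\bigl(b_u(x)-K(x-y)\bigr)-\beta'(s_u)(|y|^2-s_u)\,b_u(x).
\]
This kernel is centered in $y$. The remainders contribute $o_{\P}(1)$ to $\log L_N$. By the law of large numbers, terms with repeated indices contribute a constant plus $o_{\P}(1)$. In the quadratic term with three distinct indices, we may average over the particle $i$, at the cost of an error of variance $O(N^{-1})$. Thus the Girsanov term equals $N^{-1}\sum_{i\ne j}\mathsf F(\omega^i,\omega^j)+\text{const}+o_{\P}(1)$, where $\mathsf F$ is the symmetrization of
\[
 \int_0^{u_0}\varphi_u(\omega_u,\omega'_u)\cdot\dd B_u(\omega)-\frac12\int_0^{u_0}\!\!\int\varphi_u(x,\omega_u)\cdot\varphi_u(x,\omega'_u)\,\nu_u(\dd x)\,\dd u .
\]
This kernel is square-integrable and centered in each variable.

\emph{The radius is asymptotically linear.} Under $\widehat P_N$, the process $\sqrt N(r_u-\hat r_u)$ is tight in $C[0,u_0]$, by Kolmogorov's criterion. It equals $N^{-1/2}\sum_i(|\omega^i_u|^2-s_u)/(2\hat r_u)$ up to a uniform $o_{\P}(1)$. The particle scale clock is $\int_0^u\ell(r_v)^{-2}\dd v$. Its inverse at $\tau$ therefore differs from $u(\tau)$ by a fixed linear functional of $r-\hat r$, plus $o_{\P}(N^{-1/2})$. Since $\hat r$ is $C^1$, we get $\xi_\tau=N^{-1/2}\sum_i\phi(\omega^i)+o_{\P}(1)$ for a centered $\phi\in L^2$.

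\emph{Conclusion.} The limit of $\xi_\tau$ under $P_N$ is the law of $\sum_l\phi_lg_l$, weighted by a density proportional to $\exp\sum_l\bigl(\lambda_l(g_l^2-1)+\zeta\chi_lg_l\bigr)$. Integrability forces $\lambda_l<1/2$. Under this weight the $g_l$ are independent Gaussian variables, with means $\zeta\chi_l/(1-2\lambda_l)$ and variances $(1-2\lambda_l)^{-1}$.
\end{proof}

The two-trajectory form of $\cL$ is
\[
 Q:=\frac12\|Y-\hY\|^2-\int_{\hat r}^r v\Bigl(1-\frac{\hat\ell}{\ell(v)}\Bigr)\dd v,\qquad x:=-NQ .
\]
Before $\sigma$,
\begin{equation}\label{eq:x}
 x=\frac k2\xi^2-\frac N2\|Y-\hY\|^2+O\bigl(|\xi|^3N^{-1/2}\bigr),\qquad x\le C\xi^2\le CN.
\end{equation}
Since $k>1$, a small dilation of $\hY$ makes $x$ positive. The next lemma shows that a large positive value persists and grows.

\begin{lemma}\label{lem:cone}
There are $\tau_1\ge0$, $\lambda>0$ and $C$, independent of $\zeta$, such that for all $\tau_0\ge\tau_1$ and $L\ge1$,
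\begin{equation}\label{eq:persist}
 \P\Bigl(\tau_0<\sigma,\ x_{\tau_0}\ge L,\ \text{and }x_\tau<\tfrac L2e^{\lambda(\tau-\tau_0)}\text{ for some }\tau\in[\tau_0,\sigma]\Bigr)\le\frac CL .
\end{equation}
Moreover, on $\{\tau_0<\sigma\}$,
\begin{equation}\label{eq:gain}
 x_{\tau_0}\ge x_{\tau_1}+C^{-1}\int_{\tau_1}^{\tau_0}\xi_\tau^2\,\dd\tau-\Gamma,\qquad\text{where }\Gamma\ge0,\quad\E\Gamma\le C(1+\tau_0).
\end{equation}
If $\nu_0=\pi_\star$, we may take $\tau_1=0$.
\end{lemma}

\begin{proof}
We have $Q=\hat\ell(H(r)-H(\hat r))-\langle Y,\hY\rangle+\frac12\|\hY\|^2+\frac12\hat r^2$. Let $A=n-D_p(Z^1)/2$. Then $\hat r\dot{\hat r}=\hat\ell^2A$ and $|A_N-A|\le\e_N$. Proposition~\ref{prop:identityN} gives
\begin{align*}
 \dd Q={}&-\ell\hat\ell\Bigl(G_N(\eta,Z)-\langle e,\eta-Z\rangle+\frac kN\Bigr)\dd\tau-\hat\ell(\ell-\hat\ell)(A_N-A)\,\dd\tau\\
 &+\dot{\hat r}\Bigl[\ell'(\hat r)\bigl(H(r)-H(\hat r)\bigr)-\hat r\,\frac{\ell-\hat\ell}{\hat\ell}\Bigr]\dd\tau-\sqrt2\,(\ell-\hat\ell)\langle\hY,\dd B\rangle .
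\end{align*}
The terms of first order in $r-\hat r$ cancel in the square bracket, which is therefore $O((r-\hat r)^2)$.

The mean-field law converges to $\pi_\star$ with bounded moments, so $\dot{\hat r}\to0$. Also, for some $\delta>0$ and all large $\tau$, $\P(|Z^1-Z^2|\le2\delta)\le1/32$. Outside an event of probability $O(N^{-2})$, the vector $Z$ then satisfies $\|Z\|\le C$ and the last hypothesis of Lemma~\ref{lem:G}. In that case $\|\eta-Z\|^2\le CG_N$.

Put $d=\|Y-\hY\|+|r-\hat r|$. Because $k\ne1$, the map $v\mapsto v/\ell(v)$ is bi-Lipschitz on the range of $r$. Hence
\[
 |r-\hat r|\le C\bigl|\|\eta\|-\|Z\|\bigr|+\e_N,\qquad
 \|Y-\hY\|\le\ell\|\eta-Z\|+|\ell-\hat\ell|\,\|Z\| ,
\]
and so $d\le C\|\eta-Z\|+\e_N$ off the exceptional event. On that event, $d^2+\|\eta-Z\|^2\le C(1+\|Z\|^2)$, which can be absorbed into $\e_N^2$. In all cases,
\[
 G_N(\eta,Z)-\langle e,\eta-Z\rangle\ge C^{-1}d^2-\e_N^2 .
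\]
Choose $\tau_1$ so that, from then on, the term containing $\dot{\hat r}$ is absorbed. With $y=Nd^2$ and $z=N\e_N^2$, we obtain on $[\tau_1,\sigma]$
\[
 \dd x\ge(C^{-1}y-z)\,\dd\tau+\dd M,\qquad\dd\langle M\rangle\le C(y+z)\,\dd\tau,\qquad|x|\le Cy,\qquad\E z\le C .
\]

For small $\lambda\ge0$, put $E_\tau=e^{-\lambda(\tau-\tau_0)}$ and $\widetilde M=\int_{\tau_0}^\cdot E\,\dd M$. For a small fixed $\theta>0$, it follows that
\[
 E_\tau x_\tau\ge x_{\tau_0}+\int_{\tau_0}^\tau E\,(C^{-1}y-Cz)+\widetilde M_\tau+\theta\langle\widetilde M\rangle_\tau .
\]
The exponential martingale inequality gives $\P\bigl(\inf(\widetilde M+\theta\langle\widetilde M\rangle)\le-b\bigr)\le e^{-2\theta b}$ for $b>0$. For $\lambda>0$ we have $\E\int_{\tau_0}^\infty Ez\le C$, and \eqref{eq:persist} follows. Taking $\lambda=0$ and starting at $\tau_1$ gives \eqref{eq:gain}.
\end{proof}

It remains to show that the noise actually excites the unstable direction.

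\begin{lemma}\label{lem:variance}
The variance $v_\tau$ tends to infinity as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Take $\zeta=0$, and fix $b\ge1$ and $\delta\in(0,1]$. Let $\theta(\tau)$ increase linearly from $0$ to $b/\sqrt N$ on $[\tau_1,\tau_0]$, where $\tau_0=\tau_1+\delta$, and be constant elsewhere. Add the drift $\dot\theta\,Y$ to the particle system, leaving the copies unchanged. Denote the resulting law by $\widetilde\P$.

On $[\tau_1,\tau_0]$, the process $V=e^{-\theta}Y$ satisfies the hypotheses of Lemma~\ref{lem:finite} with $\vartheta=Cb/\sqrt N$. Hence $N\widetilde\E\|V-\hY\|^2\le C(1+\delta b^2)$ for large $N$, with $C$ independent of $b$ and $\delta$. At time $\tau_0$, both $\xi$ and $\sqrt N\|Y-\hY\|$ therefore equal $b\hat r+O_{\P}(1+b\sqrt\delta)$. By \eqref{eq:x},
\[
 x_{\tau_0}=\frac{k-1}2\,b^2\hat r^2\Bigl(1+O_{\P}\bigl(b^{-1}+\sqrt\delta\bigr)\Bigr)+o_{\P}(1).
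\]
Fix $\delta$ small and $b$ large. After $\tau_0$ the modified system follows the original equation, so \eqref{eq:persist} applies to it. Together with \eqref{eq:x}, this gives, for every $\tau\ge\tau_0$,
\[
 \liminf_N\widetilde\P(\Omega_\tau)\ge\tfrac12,\qquad\Omega_\tau:=\bigl\{\xi_\tau^2\ge C^{-1}e^{\lambda(\tau-\tau_0)}\bigr\}.
\]
By Girsanov's theorem, the relative entropy of the modified particle law with respect to the original one is at most $Cb^2/\delta$, uniformly in $N$ and $\tau$. The entropy inequality then bounds $\liminf_N\P(\Omega_\tau)$ below by a positive constant independent of $\tau$. By Lemma~\ref{lem:clt}, this forces $v_\tau\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prob}}

For $\nu_0\in\cX_\pm$, apply Lemma~\ref{lem:basins} conditionally on the initial sample. Now let $\nu_0\in\cX_\star$.

\emph{Step 1: a large value of $x$ decides the outcome.} Fix $\tau_0\ge\tau_1$ and $L\ge1$. Let $\Omega_N$ be the event that $\tau_0<\sigma$ and $x_\tau\ge\frac L2e^{\lambda(\tau-\tau_0)}$ throughout $[\tau_0,\sigma]$. On $\Omega_N$, \eqref{eq:x} shows that $\sigma\le\tau_0+C\log N$ and that $\xi$ keeps its sign on $[\tau_0,\sigma]$.

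By Lemma~\ref{lem:long}(ii), the laws $\nu^N_\sigma$ on $\Omega_N$ are tight for convergence in all the metrics $\cW_m$. Since $\sigma\to\infty$ in probability, Lemma~\ref{lem:long}(i) gives $\hat\nu^N_\sigma\to\pi_\star$ there. Let $\nu$ be any limit point of $\nu^N_\sigma$, with radius $r$. Then $|r-r_\star|=\delta_0$, and $Q_\sigma\le0$ yields
\[
 \frac12\cW_2^2(\nu,\pi_\star)\le\int_{r_\star}^rv\Bigl(1-\frac{\ell(r_\star)}{\ell(v)}\Bigr)\dd v .
\]
Expanding the square shows that this is the inequality $\cL(\nu)\le U(r_\star)$. By Theorem~\ref{thm:super}(iv), $\nu$ lies in $\cX_+$ or $\cX_-$ according to the sign of $\xi_{\tau_0}$. Apply the strong Markov property at $\sigma$ and Lemma~\ref{lem:basins}, using a Skorokhod representation along subsequences. This gives
\begin{equation}\label{eq:decide}
 \P(\Omega_N,\ \xi_{\tau_0}>0,\ T_N=\infty)\to0,\qquad\P(\Omega_N,\ \xi_{\tau_0}<0,\ \text{no consensus})\to0 .
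\end{equation}

\emph{Step 2: a large value is reached.} By Lemma~\ref{lem:clt}, $\limsup_N\P(|\xi_\tau|\le b)\le b/\sqrt{v_\tau}$ for every $b>0$. By Lemma~\ref{lem:variance}, the expected fraction of $[\tau_1,\tau_0]$ on which $|\xi_\tau|\le b$ therefore tends to zero, as $N\to\infty$ and then $\tau_0\to\infty$. So $\tau_0^{-1}\int_{\tau_1}^{\tau_0}\xi_\tau^2\,\dd\tau$ tends to infinity in probability in the same iterated limit. Since $x_{\tau_1}$ is tight, \eqref{eq:gain} gives
\[
 \lim_{\tau_0\to\infty}\liminf_N\P(x_{\tau_0}\ge L)=1\quad\text{for every }L.
\]
Combine this with \eqref{eq:persist}, \eqref{eq:decide} and Lemma~\ref{lem:clt}, and let $L\to\infty$. The probability of neither explosion nor consensus tends to zero, and
\begin{equation}\label{eq:final}
 \lim_{\tau\to\infty}\ \limsup_{N\to\infty}\ \Bigl|\P(T_N<\infty)-\Phi\bigl(\zeta m_\tau/\sqrt{v_\tau}\bigr)\Bigr|=0 .
\end{equation}
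For $\zeta=0$ this proves (i).

\emph{Step 3: the window.} Let $\nu_0=\pi_\star$. With $\zeta=1$, \eqref{eq:final} shows that $m_\tau/\sqrt{v_\tau}$ has a limit $\varkappa\in[-\infty,\infty]$. Hence $\P(T_N<\infty)\to\Phi(\zeta\varkappa)$ for every $\zeta\ne0$. The initial laws for different $\zeta$ are mutually contiguous, and the limit at $\zeta=0$ is $1/2$. So $\varkappa$ is finite.

At time zero, $\xi_0=\zeta r_\star+O_{\P}(1)$ and $N\|Y_0-\hY_0\|^2\to\zeta^2r_\star^2$. For large $\zeta$, \eqref{eq:x} shows that $\xi_0>0$ and $x_0$ is large, with probability close to one. By \eqref{eq:persist} and \eqref{eq:decide} with $\tau_0=0$, we get $\Phi(\zeta\varkappa)\to1$ as $\zeta\to\infty$. Thus $\varkappa>0$, and we set $w=1/\varkappa$. A rescaling of space and time reduces \eqref{eq:Y} to the case $r_\star=R$, so $w$ depends only on $(n,p,q)$. \qed

\end{document}
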